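# Beyond the exponential law: universal long-time decay of a passive scalar in the Batchelor regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of a passive scalar in a random linear incompressible flow of any dimension $d\ge2$. The strain is driven by a nondegenerate Markov process and may be correlated in time, anisotropic and irreversible. We prove a formula for the decay exponents of all moments and show that they saturate exactly at the order $2(d-1)$. Above this order the exponential law is multiplied by a stretched exponential $\exp(-B_\alpha t^{1/3})$. We find $B_\alpha$ exactly, and it depends on the flow through a single number. We also obtain the dependence on the Péclet number, the far tail of the scalar distribution, and the law for the gradients.

## Introduction

Below the viscous scale a turbulent velocity is linear in the coordinates [1]. For the white-in-time strain of the Kraichnan model [2], Son [3] found that $\langle|\vartheta|^\alpha\rangle\sim e^{-\gamma_\alpha t}$, with $\gamma_\alpha$ constant at large $\alpha$. Balkovsky and Fouxon [4] corrected the exponents and extended the law to finite correlation times in $d=2,3$. They argued that the stretching exponents have a large-deviation distribution and evaluated the moments by a saddle point. For the variance in the Kraichnan model they also found a prefactor $t^{-3/2}$.

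Later work treated isotropic non-Gaussian strain [5], a permutation symmetry of its generalized Lyapunov exponents [6], and a two-dimensional shear with noise [7]. For flows in bounded domains there are asymptotic results on the variance [8] and rigorous bounds on the decay rate [9]. To our knowledge, the high moments have been determined only to leading order in $t$. At that order all the saturated moments coincide.

Here we obtain two results. First, for every flow in the class of Sec. I,

$$\gamma_\alpha=-\min_{|q_i|\le\alpha/4}\mathcal L(\varrho+q),\qquad \varrho=\Big(\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2\Big),\tag{1}$$

where $\mathcal L$ is a generalized Lyapunov exponent. The saturated value $\gamma_*$ is attained precisely when $\alpha\ge\alpha_{\rm cr}=2(d-1)$. This proves the law of Refs. [4,5] and extends it to any dimension, without isotropy.

Second, and this is the main result, for $\alpha>\alpha_{\rm cr}$ and any fixed diffusivity,

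$$\boxed{\ \ln\langle|\vartheta|^\alpha\rangle=-\gamma_*t-B_\alpha t^{1/3}+o(t^{1/3}),\qquad B_\alpha=\frac32\Big[\frac{d^2E_d}{4}\,v\,(\alpha-\alpha_{\rm cr})^2\Big]^{1/3}.\ }\tag{2}$$

Here $v>0$ is the curvature of $\mathcal L$ at its minimum. The constant $E_d$ is the lowest Dirichlet eigenvalue of an explicit simplex, with $E_2=\pi^2/2$ and $E_3=56\pi^2/27$. Thus the prefactor of the exponential law decays faster than any power of $t$, and it does not saturate in $\alpha$. This appears to be new even for the Kraichnan model.

We use the Fourier method of Bougerol's local limit theorem [10]. Brownian motion in a Weyl chamber arose as a scaling limit for isotropic diffusions in Ref. [11]. The balance giving the power $1/3$ is familiar from one-dimensional confinement problems [12]. The new steps are an exact reduction of the moments to a confinement problem on $SL(d,\mathbb R)$, and a scaling limit for that problem with correlated, non-symmetric increments.

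Section I defines the model. Section II gives the Lagrangian statistics, which Sec. III applies to the scalar. Examples and the longer proofs are in the appendices.

## I. General relations

The scalar obeys

$$\partial_t\vartheta+(\sigma(t)\mathbf r)\cdot\nabla\vartheta=\kappa\nabla^2\vartheta,\qquad \operatorname{tr}\sigma=0 .\tag{1.1}$$

As in Ref. [4], the initial field is centered Gaussian and independent of $\sigma$, with correlation function $\chi_0e^{-r^2/8}$. Let $\partial_tW=\sigma W$ with $W(0)=1$, and put

$$g=(W^{T})^{-1},\qquad J(t)=\int_0^tg^Tg\,dt',\qquad I=W(1+\kappa J)W^T .\tag{1.2}$$

The matrix $g$ lies in $G=SL(d,\mathbb R)$, and $I$ is the inertia tensor of Ref. [4]. Its determinant increases, since $\partial_t\ln\det I=\kappa\operatorname{tr}I^{-1}$.

An initial Fourier mode $\mathbf k$ acquires the wave vector $g\mathbf k$ and the damping factor $e^{-\kappa\mathbf k\cdot J\mathbf k}$. For a given flow, $\vartheta$ is therefore Gaussian with variance $\chi_0(\det I)^{-1/2}$, and $\nabla\vartheta$ has covariance $\frac14\chi_0(\det I)^{-1/2}I^{-1}$. Hence

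$$\langle|\vartheta|^\alpha\rangle\propto Z(t)\equiv\langle(\det I)^{-\alpha/4}\rangle,\qquad \langle|\nabla\vartheta|^\alpha\rangle\asymp\langle(\det I)^{-\alpha/4}\|I^{-1}\|^{\alpha/2}\rangle .\tag{1.3}$$

For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Frobenius norm. The letters $c,C$ denote positive constants that may change from line to line.

We now specify the flows. The unit of time is arbitrary. The memory of the flow is carried by a stationary Markov chain $\xi_n$ on a standard Borel space, whose stationary law we write as $d\xi$. Given the past up to time $n-1$, the joint law of $\xi_n$ and of the increment $g(t)g(n-1)^{-1}$, $n-1\le t\le n$, is a fixed function of $\xi_{n-1}$. Let $M_n\ge1$ be the largest norm of this increment or its inverse. We make two assumptions.

**(i)** The triple $(\xi_0,\xi_1,g(1))$ has a density $p$ with respect to $d\xi\,d\xi'\,dg$, where $dg$ is Haar measure. It is positive almost everywhere for $g$ in some neighborhood of the identity.

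**(ii)** For every $N$, the measure $\langle M_1^N;\ \xi_0\in d\xi,\ \xi_1\in d\xi'\rangle$ has a square-integrable density $k_N(\xi,\xi')$.

These cover white, renewing and Ornstein–Uhlenbeck strain, with or without a mean shear (Appendix A).

Let $\langle\cdot\rangle_\xi$ denote the average given $\xi_0=\xi$. Suppose that $V$ is a random operator on a Hilbert space, determined by the first time interval, with $\|V\|\le M_1^N$. For functions $u(\xi)$ with values in that space, the Minkowski and Schwarz inequalities give

$$\big\|\langle Vu(\xi_1)\rangle_\xi\big\|_{L^2(d\xi)}\le\|k_N\|_2\,\|u\|_{L^2(d\xi)} .\tag{1.4}$$

The following picture motivates the proof but is not used in it. High moments come from flows that deform a blob very little. Keeping the logarithmic deformation within a distance $R$ of some center has probability of order $\exp(-\gamma_*t-\mu t/R^2)$, as for a quantum particle in a box. Diffusion then swells the blob to a volume $e^{dR}$, and there are about $e^{d(d-1)R}$ possible centers. The contribution to the moment is $\exp[-\gamma_*t-\mu t/R^2-\frac d2(\alpha-\alpha_{\rm cr})R]$, which is largest at $R\propto t^{1/3}$.

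## II. Statistics of the deformation

### A. Generalized Lyapunov exponents

Let $\mathfrak a=\{x\in\mathbb R^d:\sum x_i=0\}$. A flag $\mathsf f$ is a nested sequence of subspaces of dimensions $1,\dots,d$. Define $a(g,\mathsf f)\in\mathfrak a$ by requiring that $g$ multiply volumes in the $j$th subspace by $e^{a_1+\dots+a_j}$. In orthonormal frames adapted to $\mathsf f$ and $g\mathsf f$, the matrix $g$ is triangular with diagonal $e^{a_i}$. The vector $a$ is additive under composition. The map $\mathsf f\mapsto g\mathsf f$ has Jacobian $e^{-2\varrho\cdot a}$ with respect to the uniform probability $d\mathsf f$.

On $\mathcal H_0=L^2(d\xi\,d\mathsf f)$ define

$$Q_z\phi(\xi,\mathsf f)=\big\langle e^{(z-\varrho)\cdot a(g(1),\mathsf f)}\phi(\xi_1,g(1)\mathsf f)\big\rangle_\xi .\tag{2.1}$$

Only the projection of $z$ on $\mathfrak a$ matters. Appendix B proves the following facts.

For real $z$, the operator $Q_z$ has a simple, strictly dominant eigenvalue $e^{\mathcal L(z)}$. Its right and left eigenfunctions $h_z,h_z^*$ are positive, and we normalize them by $(h_z^*,h_z)=(h^*_z,1)=1$. Thus $\mathcal L(\varrho+q)$ is the growth rate of $\langle e^{q\cdot a(g(n),\mathsf f)}\rangle$ for a uniformly distributed flag.

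The function $\mathcal L$ is analytic and convex, and $\mathcal L(\varrho)=0$. On $\mathfrak a$,

$$\mathcal L(z)=-\gamma_*+\tfrac12v|z|^2+O(|z|^3),\qquad v>0 .\tag{2.2}$$

This defines $\gamma_*$ and $v$. By convexity, $0$ is the unique minimum in $\mathfrak a$, so $\gamma_*>0$. We write $\Pi=h_0(h_0^*,\cdot)$.

### B. Long confinement

For $y\in G$, let $x(y)$ be the vector of logarithms of its singular values, in decreasing order. Put

$$\mathcal C=\{x\in\mathfrak a:x_1>\dots>x_d\},\qquad\Omega=\{x\in\mathcal C:x_1<1\}.$$

Let $E_d$ be the lowest Dirichlet eigenvalue of $-\Delta$ in the simplex $\Omega$, and set

$$\mu=vE_d/2,\qquad \nu=d(d-1)/2 .$$

We normalize Haar measure so that its radial part is $w(x)dx$, with $w=\prod_{i<j}2\sinh(x_i-x_j)\le e^{2\varrho\cdot x}$. At the vertices of $\Omega$, the function $2\varrho\cdot x$ takes the values $0,d,\dots,(d-1)d$. The maximum is attained at a single vertex, so

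$$\operatorname{vol}\{\|y\|\le e^R\}\le Ce^{2\nu R}.\tag{2.3}$$

Let $\mathcal H$ consist of the functions in $L^2(d\xi\,dy)$ that are invariant under right multiplication of $y$ by rotations. Define

$$T_Ru(\xi,y)=e^{\gamma_*}\Big\langle\exp\Big(-e^{-2R}\!\int_0^1|g(t)y|^2dt\Big)\,u(\xi_1,g(1)y)\Big\rangle_\xi ,\qquad T=T_\infty .\tag{2.4}$$

These operators preserve positivity and increase with $R$. The formula

$$j_Ru(y)=R^{-(d-1)/2}w(x)^{-1/2}u(x/R),\qquad x=x(y),$$

embeds $L^2(\mathcal C)$ isometrically in $\mathcal H$. Let $H_\tau$ and $H^\Omega_\tau$ be the semigroups $e^{\tau v\Delta/2}$ with Dirichlet conditions in $\mathcal C$ and in $\Omega$, the latter extended by zero.

The central statement, proved in Appendix C, is as follows. *The powers of $T$ are bounded. There are unitary identifications of $\mathcal H$ with $\mathcal H_0\otimes L^2(\mathcal C)$, depending on $R$, such that for $R\to\infty$ and $n/R^2\to\tau>0$,*

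$$T_R^n\to\Pi\otimes H_\tau^\Omega\quad\text{in operator norm},\qquad j_Ru\to1\otimes u .\tag{2.5}$$

We need two consequences. Given $\epsilon\in(0,1)$, choose $\tau$ so that $\|\Pi\|e^{-\mu\tau}<e^{-(1-\epsilon)\mu\tau}$. Split $T_R^n$ into blocks of length $\lfloor\tau R^2\rfloor$ and bound the remainder by a power of $T$. For all $n$ and all $R\ge R_0(\epsilon)$, this gives

$$\|T_R^n\|\le C_\epsilon\,e^{-(1-\epsilon)\mu n/R^2}.\tag{2.6}$$

Next, let $u,u'\in L^2(\Omega)$ be nonnegative and nonzero. For $R\to\infty$ and $n/R^2\to\infty$,

$$\ln\,(j_Ru,\,T_R^nj_Ru')=-[\mu+o(1)]\,n/R^2 .\tag{2.7}$$

To see this, put $m=\lfloor R^2\rfloor$ and write $n=km+m'$ with $m\le m'<2m$. The limit of $T_R^m$ has the simple dominant eigenvalue $e^{-\mu}$. Its projection is $\Pi\otimes\psi(\psi,\cdot)$, where $\psi>0$ is the ground state in $\Omega$. By perturbation theory [13], $T_R^m$ has an eigenvalue $\Lambda_R\to e^{-\mu}$, and $\Lambda_R^{-k}T_R^{km}$ tends to this projection as $k,R\to\infty$. Along any subsequence with $m'/R^2\to\tau'$, the matrix element divided by $\Lambda_R^k$ therefore tends to $e^{-\mu\tau'}(1,h_0)(u,\psi)(\psi,u')>0$. This proves (2.7).

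## III. Decaying turbulence

Since $Z(t)$ is monotone, it suffices to consider integer times. For later use we prove the upper bounds for

$$Z_n[\phi]=\langle(\det I(n))^{-\alpha/4}\phi(\xi_n)\rangle,\qquad 0\le\phi\in L^2(d\xi).$$

### A. Decay exponents

We first prove (1), where $\gamma_\alpha=-\lim t^{-1}\ln Z(t)$.

For the upper bound, note that $\det(1+g^Tg)$ is the sum of the squares of all minors of $g$. In the triangular form, one of these minors is $\exp\sum a_i^+$, where $a^+=\max(a,0)$. Since $\sum a_i^+=\frac12\sum|a_i|$,

$$\det(1+g^Tg)^{-\alpha/4}\le e^{q\cdot a(g,\mathsf f)}\qquad\text{whenever all } |q_i|\le\alpha/4 .$$

We also have

$$J(n)\ge M_n^{-2}\,g(n-1)^Tg(n-1).\tag{3.1}$$

Averaging over $\mathsf f$ and applying (1.4) to the last interval gives

$$Z_n[\phi]\le C\|Q_{\varrho+q}^{n-1}\|\,\|\phi\|\le Ce^{n\mathcal L(\varrho+q)}\|\phi\| .\tag{3.2}$$

For the lower bound, let $q$ be a minimizer in (1). Put $z=\varrho+q$ and $\lambda=\nabla\mathcal L(z)\in\mathfrak a$. Optimality implies $q\cdot\lambda=-\frac\alpha2\sum\lambda_i^+$.

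Take a uniform initial flag and put $X_n=(\xi_n,g(n)\mathsf f)$. Reweight the first $n$ intervals by

$$h_z^*(X_0)\,e^{q\cdot a(g(n),\mathsf f)-n\mathcal L(z)}\,h_z(X_n).$$

These weights define a stationary Markov law. It is ergodic because a power of $Q_z$ has a positive kernel, and $\ln M_1$ is integrable by (1.4). The mean increment of $a$ is $e^{-\mathcal L(z)}(h_z^*,\nabla Q_z\,h_z)=\lambda$.

The Lyapunov exponents of a triangular cocycle are the mean logarithms of its diagonal entries. By the Oseledets theorem [14], there is almost surely an orthonormal basis $\mathbf e_i$ with $n^{-1}\ln|g(n)\mathbf e_i|\to\lambda_i$. Moreover $\ln M_n=o(n)$. Hadamard's inequality in this basis gives

$$\ln\det I(n)\le2n\sum\lambda_i^++o(n).$$

Thus $(\det I)^{-\alpha/4}e^{-q\cdot a}\ge e^{-o(n)}$ under the new law. The factors $h_z^*(X_0)h_z(X_n)$ are bounded in probability by stationarity. Undoing the reweighting gives $Z(n)\ge e^{n\mathcal L(z)-o(n)}$, which proves (1).

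The cube $\varrho+[-\alpha/4,\alpha/4]^d$ contains a multiple of $(1,\dots,1)$ exactly when $\alpha/2\ge\varrho_1-\varrho_d=d-1$. By (2.2) and convexity,

$$0<\gamma_\alpha<\gamma_*\ \text{ for }0<\alpha<2(d-1),\qquad\gamma_\alpha=\gamma_*\ \text{ for }\alpha\ge2(d-1).\tag{3.3}$$

### B. Moments above the critical order

For a positive definite matrix $P$, the substitution $Y\to P^{-1/2}Y$ gives the classical Wishart–Siegel integral

$$(\det P)^{-\alpha/4}=c\int_{\det Y>0}(\det Y)^{\alpha/2-d}\,e^{-\operatorname{tr}Y^TPY}dY$$

over real $d\times d$ matrices. It converges exactly when $\alpha/2-d>-1$, that is, when $\alpha>\alpha_{\rm cr}$.

Take $P=1+\kappa J(n)$ and write $Y=e^{-\ell}y$ with $y\in G$. Then $(\det Y)^{-d}dY\propto d\ell\,dy$. Put

$${\rm Pe}=\kappa^{-1/2},\qquad b=\ln{\rm Pe},\qquad f_\ell(y)=\exp(-e^{-2\ell}|y|^2).$$

The Markov property gives the exact representation

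$$Z_n[\phi]=c\,e^{-\gamma_*n}\int_{-\infty}^\infty e^{-\alpha d\ell/2}\,\big(f_\ell,\;T^n_{\ell+b}\,\phi\big)\,d\ell .\tag{3.4}$$

We allow $\kappa$ to depend on $t$, provided it is bounded above and $b/t^{1/3}\to\beta\in[0,\infty)$. Let $A_\alpha=\frac d2(\alpha-\alpha_{\rm cr})=\alpha d/2-2\nu$. We shall prove

$$\ln Z(t)=-\gamma_*t+t^{1/3}\Big\{\nu\beta-\inf_{s>0}\Big[A_\alpha s+\frac{\mu}{(s+\beta)^2}\Big]+o(1)\Big\}.\tag{3.5}$$

For fixed $\kappa$ we have $\beta=0$, and the infimum is $3(A_\alpha^2\mu/4)^{1/3}=B_\alpha$. Thus (3.5) contains (2).

*Upper bound.* Since $|y|\ge1$ on $G$, Eq. (2.3) gives

$$\|f_\ell\|\le C\exp(\nu\ell-e^{-2\ell}/2).$$

Also $T_R\phi\le e^{\gamma_*}\langle f_{R+\ln M_1}\phi(\xi_1)\rangle_\xi$, so that $\|T_R\phi\|\le Ce^{\nu R}\|\phi\|$ by (1.4). Therefore

$$Z_n[\phi]\le C\|\phi\|\,e^{-\gamma_*n+\nu b}\int \exp\big(-A_\alpha\ell-e^{-2\ell}/2\big)\,\|T_{\ell+b}^{n-1}\|\,d\ell .$$

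We apply (2.6), using monotonicity in $R$ when $\ell<0$ or $\ell+b<R_0$. For $\ell>0$ we reserve a factor $e^{-\epsilon A_\alpha\ell}$ for the integration. The integral is then at most

$$C_\epsilon\exp\Big\{-(1-\epsilon)\min_{\ell\ge0}\Big[A_\alpha\ell+\frac{\mu (n-1)}{\max(\ell+b,R_0)^2}\Big]\Big\}.$$

Put $\ell=sn^{1/3}$, let $n\to\infty$, and then let $\epsilon\to0$. This gives the upper bound in (3.5) for $Z_n[\phi]/\|\phi\|$, uniformly in $\phi$.

*Lower bound.* Fix $s>0$, and put $\ell=sn^{1/3}$ and $R=\ell+b$. Then $\ell/R\to\theta=s/(s+\beta)$.

Let $u$ be the indicator of a small closed ball in $\theta\Omega$ on which $\varrho\cdot x>\nu\theta-\epsilon$. Choose $u'$ in the same way with $\theta$ replaced by $1$. For large $R$ we have $w\ge\frac12e^{2\varrho\cdot x}$ on the supports of $j_Ru$ and $j_Ru'$, and $f_\ell\ge e^{-d}$ on the former. Hence

$$j_Ru\le Ce^{-(\nu\theta-\epsilon)R}f_\ell,\qquad j_Ru'\le Ce^{-(\nu-\epsilon)R}.$$

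Positivity and (2.7) now give

$$\ln\,(f_\ell,T_R^n1)\ge\nu(2\ell+b)-\mu n/R^2-2\epsilon R-o(R).$$

The matrix element increases with $\ell$, so the same bound holds on $[\ell,\ell+1]$. Restrict (3.4) to this interval, let $\epsilon\to0$, and optimize over $s$. This completes the proof of (3.5) and (2).

Equation (3.5) shows a crossover at

$$t_c=A_\alpha\ln^3{\rm Pe}/(2\mu).$$

For times of order $\ln^3{\rm Pe}$ below $t_c$, the infimum is at $s=0$. The decay rate is then $\gamma_*+\mu/\ln^2{\rm Pe}$, independently of $\alpha$. A correction of this form is known for the variance in bounded domains [8]. After $t_c$ the $t^{1/3}$ law takes over.

### C. Two- and three-dimensional cases

In $d=2$, $\Omega$ is a segment of length $\sqrt2$, so $E_2=\pi^2/2$.

In $d=3$, its vertices are $0$, $(1,-\frac12,-\frac12)$ and $(1,1,-2)$. It is half of an equilateral triangle of side $l=\sqrt6$. Lamé's eigenvalue $112\pi^2/(9l^2)$ for such a half-triangle gives $E_3=56\pi^2/27$.

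For the Kraichnan model with amplitude $D$, normalized as in Ref. [4], one has $v=Dd$ (Appendix A). Equation (2) becomes

$$\ln\langle|\vartheta|^\alpha\rangle=-\tfrac12Dt-\tfrac32\big[\pi^2(\alpha-2)^2Dt\big]^{1/3}+o(t^{1/3}),\qquad d=2,\ \alpha>2,$$

$$\ln\langle|\vartheta|^\alpha\rangle=-3Dt-\tfrac32\big[14\pi^2(\alpha-4)^2Dt\big]^{1/3}+o(t^{1/3}),\qquad d=3,\ \alpha>4 .$$

### D. Tail of the distribution

For fixed $\kappa$ and every $s>0$,

$$\ln{\rm Prob}\big(|\vartheta|>e^{-st^{1/3}}\big)=-\gamma_*t+\Big[\alpha_{\rm cr}s-\frac{d^2\mu}{4s^2}+o(1)\Big]t^{1/3}.\tag{3.6}$$

Indeed, $B_\alpha=\min_{s>0}[(\alpha-\alpha_{\rm cr})s+d^2\mu/(4s^2)]$. A given $s$ is the minimizer for $\alpha=\alpha_{\rm cr}+d^2\mu/(2s^3)$, and then $\partial_\alpha B_\alpha=s$. Markov's inequality with this $\alpha$ gives the upper bound.

For the lower bound, weight the probability by $|\vartheta|^\alpha$. Equation (2) at neighboring orders and Markov's inequality show that $-t^{-1/3}\ln|\vartheta|\to s$ in the weighted probability. Hence, for large $t$,

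$${\rm Prob}\big(|\vartheta|>e^{-(s+\epsilon)t^{1/3}}\big)\ge\tfrac12e^{\alpha(s-\epsilon)t^{1/3}}\langle|\vartheta|^\alpha\rangle .$$

Continuity in $s$ completes the proof.

### E. Gradients

For fixed $\kappa$, both (1) and (2) also hold for $\langle|\nabla\vartheta|^\alpha\rangle$. Let $t'$ stand for $t^{1/3}$ if $\alpha>\alpha_{\rm cr}$, and for $t$ otherwise. We have shown that, uniformly in $\phi$,

$$Z_m[\phi]\le\|\phi\|\,Z(t)\,e^{o(t')}\qquad\text{for }|m-t|\le2 .\tag{3.7}$$

Put $n=\lfloor t\rfloor$. By (3.1), $\|I^{-1}(t)\|\le\kappa^{-1}M_n^4M_{n+1}^2$. The upper bound follows from (1.3) and (3.7), with $m=n-1$ and $\phi=\langle M_1^{2\alpha}M_2^\alpha\rangle_\xi$.

For the lower bound, fix $\delta>0$ and put

$$l=\lceil\delta t'\rceil,\qquad \mathcal M=M_{n+1}\cdots M_{n+l},\qquad K=e\max(1,\|k_1\|_2).$$

Two events make negligible contributions to $Z(t)$.

The first is $\mathcal M>K^l$. By (1.4), its probability given $\xi_n$ has $L^2$ norm at most $e^{-l}$. By (3.7) it contributes $o(Z(t))$.

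The second is that $\mathcal M\le K^l$ and $\|I^{-1}(t)\|\le K^{-5l}$. Since $J$ increases, $\|I^{-1}\|\le\mathcal M^4K^{-5l}\le K^{-l}$ throughout $[t,n+l]$. Thus $\det I(n+l)\le C\det I(t)$. This event contributes at most $CZ(n+l)=Z(t)e^{-\gamma_\alpha l+o(t')}=o(Z(t))$.

Outside these two events $\|I^{-1}(t)\|>K^{-5l}$, so

$$\langle|\nabla\vartheta|^\alpha\rangle\ge cK^{-5\alpha l/2}Z(t).$$

Letting $\delta\to0$ proves the claim.

## IV. Conclusion

For nondegenerate Markov strain, the decay exponents saturate at an order fixed by the dimension alone. Above that order, the moments of the scalar and of its gradient carry a factor $\exp(-B_\alpha t^{1/3})$. To this accuracy the temporal correlations, anisotropy and irreversibility of the flow enter only through $\gamma_*$ and $v$.

The results concern the linear velocity model with the Gaussian initial field of Ref. [4]. We have not determined the subleading terms for $\alpha\le\alpha_{\rm cr}$, and we have not treated the forced problem.

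## Appendix A: The Kraichnan model and other examples

*White strain.* Let $\sigma$ be a constant plus any nondegenerate Gaussian white noise in traceless matrices, in the Stratonovich sense. No variable $\xi$ is needed. The process $g$ is an elliptic diffusion on $G$, so it has a positive density. It solves a linear equation, so $M_1$ has all moments.

In the Kraichnan model, $a(g(t),\mathsf f)$ is a Brownian motion with drift $Dd\,\varrho$ and covariance $D(d\delta_{ij}-1)t$ (cf. Appendix A of Ref. [4]). Thus $\mathcal L(z)=\frac{Dd}2(|z|^2-|\varrho|^2)$ on $\mathfrak a$, and (1) gives

$$\gamma_\alpha=\frac{Dd}2\sum_i\Big\{\varrho_i^2-\big[(|\varrho_i|-\alpha/4)^+\big]^2\Big\}.$$

For $d=3$ and $\alpha\le4$ this is $\frac32D\alpha(1-\alpha/8)$, in agreement with Ref. [4].

*Renewing strain.* Let $\sigma$ take independent, identically distributed constant values on successive intervals. Suppose their law has all exponential moments and a density that is positive near $0$. The exponential map is a local diffeomorphism near $0$ and outside a null set, which gives (i). Condition (ii) follows from $M_1\le\exp\int_0^1\|\sigma\|dt$.

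*Ornstein–Uhlenbeck strain.* Allow any mean, any nondegenerate covariance and any correlation time, and put $\xi_n=\sigma(n)$. The Mehler kernel $k_0$ lies in $L^{2+\epsilon}$ for some $\epsilon>0$, and $M_1$ has all moments. Hölder's inequality gives (ii).

Given its endpoints, $\sigma$ is a Gaussian bridge of full support. The map from this path to $W(1)$ is onto $G$. It is also a submersion along Cameron–Martin directions: for traceless $X$ and a bump function $\psi$, the variation $\delta\sigma=\psi(t)WXW^{-1}$ gives $\delta W(1)=W(1)X\int\psi$. The conditional law of $W(1)$ is therefore equivalent to Haar measure, which gives (i).

## Appendix B: The operators $Q_z$

*Compactness.* By (1.4), $Q_z$ is an entire function of complex $z$. Its norm is bounded by the $L^2(d\xi\,d\xi')$ norm of $\int|p|\max(\|g\|,\|g^{-1}\|)^Ndg$, where $N$ depends only on ${\rm Re}\,z$. In this norm, $p$ can be approximated by finite sums of products $p_1(\xi,\xi')p_2(g)$, with $p_1\in L^2$ and $p_2\in C_c^\infty(G)$.

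By the QR decomposition, the kernel of $Q_z$ has the form

$$Q_z(X,X')=\int_{\mathfrak a}e^{z\cdot a}\,\mathsf q(X,X',a)\,da,\qquad X=(\xi,\mathsf f).\tag{B1}$$

For a product $p_1p_2$, the function $\mathsf q$ is $p_1$ times a smooth compactly supported function. The corresponding operator is Hilbert–Schmidt, and its norm vanishes as $|{\rm Im}\,z|\to\infty$. Hence $Q_z$ is compact, and $\|Q_{i\eta}\|\to0$ as $\eta\to\infty$ in $\mathfrak a$.

*Leading eigenvalue.* Since $G$ is connected, the powers of a neighborhood of the identity eventually cover every compact set. By (i), all high powers of $Q_z$ have almost everywhere positive kernels for real $z$. Jentzsch's theorem [13] gives the simple dominant eigenvalue and positive eigenfunctions.

Analyticity of $\mathcal L$ follows from perturbation theory, and convexity from Hölder's inequality. Since $Q_\varrho1=1$, we have $\mathcal L(\varrho)=0$.

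*Symmetry.* For $\eta\in\mathfrak a$, the operators $\phi\mapsto e^{(i\eta-\varrho)\cdot a(g,\mathsf f)}\phi(g\mathsf f)$ represent $g^{-1}$ in the unitary spherical principal series. Permuting the entries of $\eta$ gives a unitarily equivalent representation [15].

The spectrum of $Q_{i\eta}$ is thus permutation invariant, and so is the Taylor series of $\mathcal L$ at $0$. On $\mathfrak a$ there is no nonzero invariant linear form, and every invariant quadratic form is a multiple of $|z|^2$. This proves (2.2) except for the sign of $v$.

*Nondegeneracy.* By (B1), wherever $Q_0(X,X')>0$ the ratio $Q_{i\eta}(X,X')/Q_0(X,X')$ is the characteristic function of a probability density. Its modulus is therefore at most $1-c(X,X')\min(1,|\eta|^2)$, with $c(X,X')>0$.

Let $Q'\ne0$ be the part of the kernel $Q_0$ on which $c(X,X')\ge c_1$. Then $|Q_{i\eta}|\le Q_0-c_2\min(1,|\eta|^2)Q'$ as kernels, for any $0<c_2\le c_1$. Since $(h_0^*,Q'h_0)>0$, first-order perturbation theory with small $c_2$ bounds the spectral radius of $Q_{i\eta}$ by

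$$e^{-\gamma_*}\big[1-c\min(1,|\eta|^2)\big].\tag{B2}$$

In particular $v>0$.

*Large powers.* Near $\eta=0$, the operator $e^{n\gamma_*}Q^n_{i\eta}$ equals $e^{n[\gamma_*+\mathcal L(i\eta)]}$ times a projection continuous in $\eta$, up to an exponentially small error. Away from $0$ it is uniformly exponentially small, by (B2), continuity and the decay at infinity. With (2.2), this yields

$$\sup_{\eta\in\mathfrak a}\big\|e^{n\gamma_*}Q_{i\eta}^n-e^{-nv|\eta|^2/2}\,\Pi\big\|\to0 .\tag{B3}$$

For real $z$ in a bounded set, the same spectral decomposition gives

$$e^{n\gamma_*}\|Q_z^n\|\le Ce^{Cn|z|^2}.\tag{B4}$$

## Appendix C: The scaling limit

### 1. Fourier transform

We use the following classical facts [15,16]. The Helgason transform

$$\hat u(\eta,\mathsf f)=\int u(y)\,e^{(i\eta-\varrho)\cdot a(y^{-1},\mathsf f)}dy$$

is unitary from $L^2(G/SO(d))$ onto $L^2\big((2\pi)^{1-d}|\mathbf c(\eta)|^{-2}d\eta\,d\mathsf f\big)$, with $\eta\in\mathcal C$. Here

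$$\mathbf c(\eta)={\rm const}\prod_{j<k}\frac{\Gamma\big(i(\eta_j-\eta_k)/2\big)}{\Gamma\big(1/2+i(\eta_j-\eta_k)/2\big)},\qquad|\mathbf c(\eta)|^{-1}\le C|\eta|^\nu .$$

Radial functions correspond to functions independent of $\mathsf f$. On them the transform is integration against $\overline{\varphi_\eta}$, where $\varphi_\eta$ is the spherical function. It satisfies

$$|\varphi_\eta(x)|\le C(1+|x|)^\nu e^{-\varrho\cdot x},\qquad \varphi_\eta(x)=e^{-\varrho\cdot x}\sum_{s\in S_d}\mathbf c(s\eta)\,e^{is\eta\cdot x}\,[1+o(1)].\tag{C1}$$

The $o(1)$ terms vanish as $\min_j(x_j-x_{j+1})\to\infty$, uniformly for bounded $\eta\in\mathcal C$.

Let $\mathcal S$ be the unitary operator on $L^2(\mathcal C)$ with kernel $(2\pi)^{(1-d)/2}\sum_s{\rm sgn}(s)\,e^{-is\eta\cdot x}$. It diagonalizes the Dirichlet Laplacian in $\mathcal C$. The identification in (2.5) is

$$u\mapsto\mathcal S^{-1}\Big[(2\pi R)^{(1-d)/2}\,\hat u(\xi,\eta/R,\mathsf f)\big/\overline{\mathbf c(\eta/R)}\Big].$$

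Additivity of $a$ gives $\widehat{Tu}(\eta)=e^{\gamma_*}Q_{i\eta}\hat u(\eta)$. By (B3), the powers of $T$ are bounded, and

$$T^n\to\Pi\otimes H_\tau\quad\text{in norm as }n/R^2\to\tau>0 .\tag{C2}$$

Under the identification, $j_Ru=1\otimes\mathcal S^{-1}\mathcal S_Ru$, where $\mathcal S_R$ is unitary with kernel

$$(2\pi)^{(1-d)/2}\,w(Rx)^{1/2}\;\overline{\varphi_{\eta/R}(Rx)/\mathbf c(\eta/R)} .$$

For $R\ge1$ this kernel is bounded by $C(1+|x|)^\nu|\eta|^\nu$. Since $\mathbf c(s\eta/R)/\mathbf c(\eta/R)\to{\rm sgn}(s)$, it converges pointwise to the kernel of $\mathcal S$ by (C1). Thus $\mathcal S_R\to\mathcal S$ weakly, and by unitarity also strongly. This proves $j_Ru\to1\otimes u$.

### 2. Cutoffs

Let $F(x_1)$ be Lipschitz, with values in $[0,1]$, and zero for large $x_1$. It has bounded support in $\mathcal C$. Let $F_R$ be multiplication by $F(x_1(y)/R)$ on $\mathcal H$. We claim that

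$$F_RT^n\to\Pi\otimes FH_\tau\quad\text{in norm}.\tag{C3}$$

By dominated convergence, $F\mathcal S_R^{-1}\mathcal SH_\tau\to FH_\tau$ in Hilbert–Schmidt norm. Let $\Xi=1\,(h_0^*,\cdot)$, an operator on $\mathcal H_0$ whose range is the constants. Since $F_Rj_R=j_RF$, it follows that $F_R(\Xi\otimes H_\tau)\to\Xi\otimes FH_\tau$ in norm.

Fix $m$ and put $P_m=e^{m\gamma_*}Q_0^m$. Continuity of $Q_{i\eta}$ shows that $T^m\to P_m\otimes1$ strongly, and that $T^m(\Xi\otimes H_\tau)\to P_m\Xi\otimes H_\tau$ in norm. Since $|x_1(g(1)y)-x_1(y)|\le\ln M_1$, Eq. (1.4) gives $\|TF_R-F_RT\|\le C/R$. Therefore

$$F_R(P_m\Xi\otimes H_\tau)=T^mF_R(\Xi\otimes H_\tau)+o(1)\to P_m\Xi\otimes FH_\tau .$$

The convergence is in norm because $\Xi\otimes FH_\tau$ is compact. Finally $P_m\Xi\to\Pi$ as $m\to\infty$, and $\|F_R\|\le1$. Together with (C2), this proves (C3).

### 3. Excursions

For a functional $\Phi$ of the trajectory $y(t)=g(t)y$, $0\le t\le n$, invariant under right rotations, write

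$$[\Phi]u=e^{n\gamma_*}\langle\Phi\,u(\xi_n,y(n))\rangle_\xi .$$

If $|\Phi|\le\Phi'$, then $\|[\Phi]\|\le\|[\Phi']\|$. We first show that

$$\big\|\big[(|y(n)|/|y|)^s\big]\big\|\le Ce^{Cns^2},\qquad0\le s\le1 .\tag{C4}$$

The functional is at most $\sum_i(|g(n)y\mathbf e_i|/|y\mathbf e_i|)^s$, where $\mathbf e_i$ is now the standard basis. The $d$ terms give equal norms, by right rotation. The first term is $e^{sa_1(g(n),\mathsf f)}$, where $\mathsf f$ is the flag of the columns of $y$.

We apply Herz's majorization [17]. Write $y=OU$, with $O$ a rotation and $U$ upper triangular with positive diagonal. Then $dy=dO\,dU$, where $dU$ is right Haar measure. Left multiplication of the argument $U$ by a triangular matrix with diagonal $e^{a_i}$ multiplies the $L^2(dU)$ norm by $e^{-\varrho\cdot a}$.

Put $\phi(\xi,\mathsf f)=\|u(\xi,O\,\cdot)\|_{L^2(dU)}$. By Minkowski's inequality, the corresponding norm of the image of $u$ is at most $e^{n\gamma_*}Q^n_{s\mathbf e_1}\phi$. Thus (C4) follows from (B4).

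Next, over a time interval of integer length $m$,

$$\Big\|\Big[\mathbf 1\big\{\max_{j\le m}|y(j)|>e^{L}|y|\big\}\Big]\Big\|\le C(m/L^2)^4 .\tag{C5}$$

Every interval $[0,j]$ is a union of dyadic intervals of distinct lengths. On the event in (C5), $\ln|y|$ must therefore increase by more than $(1-2^{-1/4})L(2^i/m)^{1/4}$ over some dyadic interval of length $2^i\le m$.

For each such interval, use (C4) with $s=2^{-i/2}$, and use the boundedness of the powers of $T$ outside it. The resulting norm is at most

$$C\exp\big[-cLm^{-1/2}(m/2^i)^{1/4}\big]\le C(m/L^2)^4(2^i/m)^2 .$$

There are at most $m/2^i$ intervals of this length. Summing over them and over $i$ gives (C5).

### 4. Proof of Eq. (2.5)

We have $T_R^n=[\zeta]$, where $\zeta=\exp(-e^{-2R}\int_0^n|y(t)|^2dt)$.

Fix a small $\epsilon>0$ and an integer $k$, and put $n_l=\lfloor ln/k\rfloor$. Choose two cutoffs. The cutoff $F^-$ equals $1$ exactly for $x_1\le1-4\epsilon$ and vanishes for $x_1\ge1-3\epsilon$. The cutoff $F^+$ equals $1$ exactly for $x_1\le1+2\epsilon$. Set

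$$\Phi^\pm=\prod_{l=0}^{k-1}F^\pm\big(x_1(y(n_l))/R\big).$$

Let $\mathcal B_1$ be the event that $M_j>e^{\epsilon R}$ for some $j\le n$. Let $\mathcal B_2$ be the event that $|y(j)|>e^{\epsilon R}|y(n_l)|$ for some $l$ and some integer $j\in[n_l,n_{l+1}]$. By (1.4) and (C5),

$$\|[\mathbf 1_{\mathcal B_1}]\|\le Cne^{-\epsilon R}\to0,\qquad\limsup_{R\to\infty}\|[\mathbf 1_{\mathcal B_2}]\|\le C_{\epsilon,\tau}k^{-3}.$$

If $\Phi^+<1$ and $\mathcal B_1$ fails, then $|y(t)|\ge e^{(1+\epsilon)R}$ on a unit time interval, so $\zeta\le\exp(-e^{2\epsilon R})$. If $\Phi^->0$ and both events fail, then $|y(t)|\le\sqrt d\,e^{(1-\epsilon)R}$ throughout, so $\zeta\ge\exp(-nd\,e^{-2\epsilon R})$. Consequently, with a deterministic $o(1)$,

$$|\zeta-\Phi^-|\le\Phi^+-\Phi^-+\mathbf 1_{\mathcal B_1}+\mathbf 1_{\mathcal B_2}+o(1).\tag{C6}$$

We now take three limits in turn. As $R\to\infty$, Eq. (C3) gives $[\Phi^\pm]\to\Pi\otimes(F^\pm H_{\tau/k})^k$ in norm.

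The kernel of $(F^\pm H_{\tau/k})^k$ is that of $H_\tau$ times a Brownian-bridge average of a product of cutoffs. As $k\to\infty$, this product tends almost surely to the indicator that the bridge stays in $\{F^\pm=1\}$. The kernels are dominated by the square-integrable kernel of $F^\pm H_\tau$. They therefore converge in Hilbert–Schmidt norm to the Dirichlet heat kernels of $(1+2\epsilon)\Omega$ and $(1-4\epsilon)\Omega$, respectively.

As $\epsilon\to0$, both of these converge to $H_\tau^\Omega$ by the same domination. Hence the operator associated with the right-hand side of (C6) tends to zero in norm, while $[\Phi^-]$ tends to $\Pi\otimes H_\tau^\Omega$. This proves (2.5).
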